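\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{problem}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[A short proof of the enclosure formula for variable order]
{A short proof of the enclosure formula for variable order fractional diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ikehata and Kian showed that one boundary measurement for a time-fractional diffusion equation gives the distance from a chosen ball or shell to the region where the order differs from its background value, together with the sign of the difference. We give a short and self-contained proof of their theorem, including the forward problem. The asymptotic analysis which occupies the largest part of the original proof is replaced by the restriction of a positive integral to two small balls. The argument needs no regularity of the obstacle, no quantitative jump condition and no symmetry of the source.

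\medskip
\noindent AMS: 35R30, 35R11
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with $C^2$-boundary and outward unit normal $\nu$. Let $\alpha$ be a measurable function on $\Omega$ such that $0<\alpha_L\le\alpha(x)\le\alpha_U<1$ a.e., where $\alpha_L$ and $\alpha_U$ are constants. We study the diffusion process
\begin{equation}\label{ibvp}
\left\{
\begin{array}{ll}
(\partial_t^{\alpha(x)}-\Delta)u=0 & \text{in }\Omega\times\,]0,\infty[,\\[1mm]
u(\,\cdot\,,0)=0 & \text{in }\Omega,\\[1mm]
u=g & \text{on }\partial\Omega\times\,]0,\infty[,
\end{array}
\right.
\end{equation}
in which the time derivative is taken in the sense of Caputo:
\[
\partial_t^{\alpha(x)}u(x,t)=\int_0^t\frac{(t-s)^{-\alpha(x)}}{\Gamma(1-\alpha(x))}\,\partial_su(x,s)\,ds .
\]
The order is constant outside an obstacle $D$, which is a nonempty open set with $\overline D\subset\Omega$. Thus, for some $\alpha_0\in\,]0,1[$ and $h\in L^\infty(D)$,
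\begin{equation}\label{order}
\alpha=\alpha_0\quad\text{in }\Omega\setminus D,\qquad \alpha=\alpha_0+h\quad\text{in }D.
\end{equation}
In particular $|h|\le1$ a.e. Ikehata and Kian \cite{IK} assume that $\partial D$ is $C^2$ and consider, for some $C>0$ and $\gamma\ge0$, the jump conditions
\[
\begin{array}{lrl}
\text{(A.I)} & h(x)\ge C\dist(x,\partial D)^\gamma & \text{a.e. in }D,\\[1mm]
\text{(A.II)} & -h(x)\ge C\dist(x,\partial D)^\gamma & \text{a.e. in }D.
\end{array}
\]
We assume nothing about $\partial D$, and we use only the sign conditions
\[
\text{(B.I)}\quad h>0\ \text{ a.e. in }D,\qquad\qquad \text{(B.II)}\quad h<0\ \text{ a.e. in }D.
\]
Since $D$ is open, (A.I) implies (B.I) and (A.II) implies (B.II).

\begin{problem}
The background order $\alpha_0$ being given, locate $D$ and find the sign of $h$ from the flux $\partial_\nu u$ on $\partial\Omega\times\,]0,\infty[$ produced by one suitable input $g$.
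\end{problem}

Equations such as \eqref{ibvp} describe subdiffusion in media whose memory changes from place to place. Kian, Soccorsi and Yamamoto \cite{KSY} studied the forward problem and proved that the responses to infinitely many inputs determine $\alpha$. For later work on the identification of a variable order we refer to \cite{HJK1,HJK2}. The Problem above was posed and solved in \cite{IK} by means of Ikehata's \emph{enclosure method} \cite{I00}. Our purpose is to give a simpler proof of the main theorem of \cite{IK}, for which we know of no proof other than the original one.

\subsection{Statement of the main result}

We first describe the inputs. Let $U\subset\R^3\setminus\Omega$ be a nonempty bounded open set, and let $\Psi\in L^2(\R^3)$ satisfy
\begin{equation}\label{source}
\Psi>0\ \text{ a.e. in }U,\qquad \Psi=0\ \text{ a.e. in }\R^3\setminus U .
\end{equation}
Put $K=\overline U$ and
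\[
d=\dist(K,D)=\dist(U,D).
\]
This number is positive because $\overline D\subset\Omega$. The two families of sources used in \cite{IK} satisfy \eqref{source}. For $m=0,1,\dots$ they are
\begin{align*}
\Psi_{\mathrm{ext},m}(x)&=(\eta^2-|x-p|^2)^m\chi_U(x), & U&=B_\eta,\\
\Psi_{\mathrm{int},m}(x)&=(R_2^2-|x-p|^2)^m(|x-p|^2-R_1^2)^m\chi_U(x), & U&=B_{R_2}\setminus\overline{B_{R_1}},
\end{align*}
where $B_\rho$ is the open ball of center $p$ and radius $\rho$. In the first case one requires $\overline{B_\eta}\cap\overline\Omega=\emptyset$, and then $d=\dist(p,D)-\eta$. In the second case one requires $\Omega\subset B_{R_1}$ and $R_1<R_2$, and then $d=R_1-\sup_{x\in D}|x-p|$.

Powers of a complex number $\tau$ are principal values. For $\re\tau>0$, let $w^0=w^0(\,\cdot\,,\tau)\in H^2(\R^3)$ be the solution of
\begin{equation}\label{w0}
(\Delta-\tau^{\alpha_0})w^0+\tau^{\alpha_0-1}\Psi=0\quad\text{in }\R^3 .
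\end{equation}
As in \cite{IK}, the input is
\begin{equation}\label{input}
g(x,t)=\frac{e^t}{2\pi}\int_{-\infty}^\infty e^{its}(1+is)^{-5}w^0(x,1+is)\,ds,\qquad x\in\partial\Omega,\ t\ge0,
\end{equation}
and solutions are sought in the class
\[
\mathcal S=\bigl\{u\in C^1([0,\infty[\,;L^2(\Omega))\cap C([0,\infty[\,;H^2(\Omega)):\ e^{-t}u\in W^{1,\infty}(\R_+;H^2(\Omega))\bigr\}.
\]
We write $\hat u(\tau)=\int_0^\infty e^{-\tau t}u(t)\,dt$. The facts needed about the forward problem are collected in the next statement, which corresponds to \cite[Proposition 1.1]{IK}.

\begin{proposition}\label{forward}
The integral \eqref{input} converges in $H^{3/2}(\partial\Omega)$, and for this input \eqref{ibvp} has exactly one solution $u\in\mathcal S$. For $\re\tau>1$, the function $w=\tau^5\hat u(\tau)$ is the unique solution in $H^2(\Omega)$ of
\begin{equation}\label{w}
(\Delta-\tau^{\alpha(x)})w=0\quad\text{in }\Omega,\qquad w=w^0\quad\text{on }\partial\Omega,
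\end{equation}
and $\tau^5\widehat{\partial_\nu u}(\tau)=\partial_\nu w$ in $H^{1/2}(\partial\Omega)$.
\end{proposition}

\begin{definition}[{\cite[Definition 1.2]{IK}}]
The indicator function is
\begin{equation}\label{ind}
I(\tau)=\int_{\partial\Omega}\bigl(\widehat{\partial_\nu u}-\tau^{-5}\partial_\nu w^0\bigr)\,\tau^5w^0\,dS,\qquad\tau>1 .
\end{equation}
\end{definition}

For real $\tau$ the functions $w^0$ and $w$ are real valued, by uniqueness, and Proposition \ref{forward} turns \eqref{ind} into
\begin{equation}\label{ind2}
I(\tau)=\int_{\partial\Omega}w^0\,\partial_\nu(w-w^0)\,dS .
\end{equation}

\begin{theorem}\label{main}
For every $T>0$,
\begin{equation}\label{limits}
\lim_{\tau\to\infty}e^{\tau^{\alpha_0/2}T}I(\tau)=
\left\{
\begin{array}{ll}
0 & \text{if }T<2\dist(K,D),\\[1mm]
\infty & \text{if }T>2\dist(K,D)\text{ and \textup{(B.I)} holds},\\[1mm]
-\infty & \text{if }T>2\dist(K,D)\text{ and \textup{(B.II)} holds}.
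\end{array}
\right.
\end{equation}
Under either \textup{(B.I)} or \textup{(B.II)}, we have $I(\tau)\ne0$ for all $\tau\ge2$ and
\begin{equation}\label{formula}
\lim_{\tau\to\infty}\tau^{-\alpha_0/2}\log|I(\tau)|=-2\dist(K,D).
\end{equation}
\end{theorem}

Theorem 1.1 of \cite{IK} is the special case in which $\Psi$ is $\Psi_{\mathrm{ext},m}$ or $\Psi_{\mathrm{int},m}$, the boundary $\partial D$ is $C^2$, and (B.I), (B.II) are strengthened to (A.I), (A.II).

Both proofs compare $I(\tau)$ with a weighted integral of $(w^0)^2$ over $D$, and the main task is to bound this integral from below. In \cite[Section 4]{IK} this is done at a point of $\partial D$ nearest to $K$, where the weight may vanish. That requires closed formulas for $w^0$, their asymptotics, and the estimation of integrals over regions bounded by two spheres, separately for the two families of sources. But \eqref{limits} and \eqref{formula} tolerate an arbitrarily small loss in the distance. We may therefore move slightly into the interiors of $D$ and $U$, and keep only the contribution of one fixed ball in each. The shapes of the two sets, and the rates at which $h$ and $\Psi$ vanish at their boundaries, then play no part.

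This device is the classical argument showing that $L^k$ norms tend to the $L^\infty$ norm. In the enclosure method it was used by Brander, Harrach, Kar and Salo \cite[Section 4]{BHKS} to remove the regularity and jump assumptions for the $p$-Laplace equation. Here we apply it to the obstacle and the source at once. For the wave equation, Kawashita and Kawashita \cite[Section 2]{KK} also localize the kernel representation at both ends, using cones with vertices at the nearest points and assuming that the jump and the source are bounded away from zero. The comparison inequalities (Lemma \ref{energy}) are those stated without proof in \cite[Lemma 3.1]{IK}. Inequalities of this type go back to \cite{I98,KSS}, and our derivation is a shortened form of that of \cite[Proposition 3.1]{I15}. For the forward problem we follow the Laplace inversion of \cite{IK}, with an elementary coercivity bound in place of the resolvent estimate taken there from \cite{KSY}. No result of these papers is assumed below.

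The plan is the following. Proposition \ref{forward} is proved in Section 2. Section 3 derives Theorem \ref{main} from two lemmas, the second of which is proved in Section 4. Section 5 contains three by-products of the argument.

\section{Proof of Proposition 1.1}

From now on $C$ and $c$ stand for positive constants which do not depend on $\tau$ or $t$. In this section $\|\cdot\|$ is the norm of $L^2(\Omega)$. We use the $H^2$-regularity of the Dirichlet Laplacian on a bounded $C^2$ domain: if $z\in H_0^1(\Omega)$ and $\Delta z\in L^2(\Omega)$, then $z\in H^2(\Omega)$ and $\|z\|_{H^2(\Omega)}\le C\|\Delta z\|$ (see \cite[Theorem 8.12]{GT}). We also use the injectivity of the Laplace transform: a continuous function of size $O(e^t)$ whose transform vanishes for all $\tau>1$ is zero (see \cite[Chapter II]{W}).

\subsection{The elliptic problem}

For $\re\tau>0$ and $0<a<1$ we have $\re\tau^a\ge|\tau|^a\cos(\pi a/2)>0$. Hence the operators
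\begin{align*}
A_0(\tau)&=-\Delta+\tau^{\alpha_0}:\ H^2(\R^3)\to L^2(\R^3),\\
A(\tau)&=-\Delta+\tau^{\alpha(x)}:\ H^2(\Omega)\cap H_0^1(\Omega)\to L^2(\Omega)
\end{align*}
are isomorphisms: the first by the Fourier transform, and the second by the Lax--Milgram theorem and $H^2$-regularity. They are holomorphic in $\tau$ for the operator norm, and therefore so are their inverses. Since $\Psi=0$ a.e. in $\Omega$, the unique solutions of \eqref{w0} and \eqref{w} are the holomorphic functions of $\tau$
\[
w^0=\tau^{\alpha_0-1}A_0(\tau)^{-1}\Psi,\qquad
w=w^0-A(\tau)^{-1}\bigl[(\tau^{\alpha(x)}-\tau^{\alpha_0})w^0\bigr].
\]

Now let $\re\tau\ge1$. The symbol of $A_0(\tau)$ has real part at least $|\xi|^2+\cos(\pi\alpha_0/2)$, so $A_0(\tau)^{-1}$ is uniformly bounded. If $A(\tau)z=f$, then multiplying by $\bar z$, integrating and taking real parts gives $\|\nabla z\|^2\le\|f\|\,\|z\|$. By Poincar\'e's inequality $\|z\|\le C\|f\|$, and so
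\[
\|z\|_{H^2(\Omega)}\le C\|\tau^{\alpha(x)}z-f\|\le C|\tau|\,\|f\| .
\]
As $|\tau^{\alpha(x)}-\tau^{\alpha_0}|\le2|\tau|$, we conclude that
\begin{equation}\label{growth}
\|w^0\|_{H^2(\R^3)}\le C,\qquad \|w\|_{H^2(\Omega)}\le C|\tau|^2,\qquad\re\tau\ge1 .
\end{equation}

\subsection{Existence and uniqueness for (1.1)}

The $H^2(\Omega)$-valued function $F(\tau)=\tau^{-5}w(\,\cdot\,,\tau)$ is holomorphic for $\re\tau>0$ and is $O(|\tau|^{-3})$ for $\re\tau\ge1$. Set
\[
u(t)=\frac{e^t}{2\pi}\int_{-\infty}^\infty e^{its}F(1+is)\,ds,\qquad t\ge0 .
\]
Since $(1+|s|)\|F(1+is)\|_{H^2(\Omega)}$ is integrable, $e^{-t}u$ and its time derivative are bounded and continuous with values in $H^2(\Omega)$. Thus $u\in\mathcal S$. Taking the trace under the integral shows that \eqref{input} converges in $H^{3/2}(\partial\Omega)$ and that $u=g$ on $\partial\Omega$. The decay of $F$ allows us to close the line $\re\zeta=1$ by large half circles on its right. The theorems of Fubini and Cauchy then give, for $\re\tau>1$,
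\[
u(0)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}F(\zeta)\,d\zeta=0,\qquad
\hat u(\tau)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{F(\zeta)}{\tau-\zeta}\,d\zeta=F(\tau).
\]
The bounded map $\partial_\nu:H^2(\Omega)\to H^{1/2}(\partial\Omega)$ commutes with the Laplace integral, so $\tau^5\widehat{\partial_\nu u}=\partial_\nu w$.

It remains to check the equation and uniqueness. Since $\Gamma\ge1$ on $]0,1]$, the kernel $t^{-\alpha(x)}/\Gamma(1-\alpha(x))$ is at most $1+t^{-\alpha_U}$. Its Laplace transform is $\tau^{\alpha(x)-1}$. Hence, for any $v\in\mathcal S$ with $v(0)=0$, the function $(\partial_t^{\alpha(x)}-\Delta)v$ is continuous and $O(e^t)$ with values in $L^2(\Omega)$, and by Fubini's theorem its Laplace transform is
\[
\tau^{\alpha(x)-1}\widehat{\partial_tv}-\Delta\hat v=(\tau^{\alpha(x)}-\Delta)\hat v,\qquad\tau>1 .
\]
For $v=u$ this vanishes by \eqref{w}, so $u$ solves \eqref{ibvp}. If $v$ is the difference of two solutions in $\mathcal S$, then $\hat v(\tau)\in H^2(\Omega)\cap H_0^1(\Omega)$ and $A(\tau)\hat v(\tau)=0$ for all $\tau>1$. Hence $\hat v=0$, and so $v=0$. \qed

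\section{Proof of Theorem 1.1}

The first lemma removes the unknown function $w$ from the indicator function.

\begin{lemma}\label{energy}
For all $\tau>1$,
\begin{equation}\label{sandwich}
\tau^{\alpha_0}\int_D(1-\tau^{-h})(w^0)^2\,dx\ \le\ I(\tau)\ \le\ \tau^{\alpha_0}\int_D(\tau^{h}-1)(w^0)^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Put $q=\tau^{\alpha(x)}$, $q_0=\tau^{\alpha_0}$, $f=(q-q_0)w^0$ and $z=w-w^0$. Then $z=0$ on $\partial\Omega$, while $\Delta w^0=q_0w^0$ and $\Delta z=qz+f$ in $\Omega$. Green's formula applied to \eqref{ind2} gives
\[
I(\tau)=\int_\Omega(w^0\Delta z-z\Delta w^0)\,dx=\int_\Omega fw^0\,dx-E,\qquad E:=-\int_\Omega fz\,dx .
\]
Multiplying $\Delta z=qz+f$ by $z$ and integrating, we find $E=\int_\Omega(|\nabla z|^2+qz^2)\,dx$. By the Cauchy--Schwarz inequality $E^2\le E\int_\Omega f^2/q\,dx$, and therefore $0\le E\le\int_\Omega f^2/q\,dx$. This is \eqref{sandwich}, because $f=0$ outside $D$, and in $D$
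\[
fw^0=q_0(\tau^h-1)(w^0)^2,\qquad fw^0-f^2/q=q_0(1-\tau^{-h})(w^0)^2 .\qedhere
\]
\end{proof}

Set $k=\tau^{\alpha_0/2}$. The inverse of $-\Delta+k^2$ on $L^2(\R^3)$ is the convolution with $e^{-k|x|}/(4\pi|x|)$, so that
\begin{equation}\label{kernel}
w^0=\tau^{\alpha_0-1}v_k,\qquad v_k(x)=\int_U\frac{e^{-k|x-y|}}{4\pi|x-y|}\,\Psi(y)\,dy .
\end{equation}
The geometry enters only through the integral
\[
J(k)=\int_D|h|\,v_k^2\,dx .
\]

\begin{lemma}\label{balls}
We have $J(k)\le Ce^{-2kd}$ for all $k>0$. If $h\ne0$ a.e. in $D$, then for each $r>d$ there is $c_r>0$ such that $J(k)\ge c_re^{-2kr}$ for all $k>0$.
\end{lemma}

This lemma is proved in Section 4. Let us deduce the theorem from it. For $\tau\ge2$ and $0\le s\le1$ we have
\begin{equation}\label{elementary}
s/2\le1-\tau^{-s}\le\tau^s-1\le\tau s .
\end{equation}
Indeed, $\tau^s-1=\tau^s(1-\tau^{-s})$, and the two outer inequalities follow by comparing the concave function $1-\tau^{-s}$ and the convex function $\tau^s-1$ with their chords over $[0,1]$. Taking $s=|h|$, we see that both weights $1-\tau^{-h}$ and $\tau^h-1$ in \eqref{sandwich} have the sign of $h$, and have absolute value between $|h|/2$ and $\tau|h|$.

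Consequently \eqref{sandwich}, \eqref{kernel} and Lemma \ref{balls} give, with no condition on the sign of $h$,
\begin{equation}\label{upper}
|I(\tau)|\le\tau^{3\alpha_0-1}J(k)\le C\tau^2e^{-2kd},\qquad\tau\ge2 .
\end{equation}
With the sign $+$ under (B.I) and the sign $-$ under (B.II), they also give, for each $r>d$,
\begin{equation}\label{lower}
\pm I(\tau)\ge\tfrac12\tau^{3\alpha_0-2}J(k)\ge\tfrac12c_r\tau^{-2}e^{-2kr}>0,\qquad\tau\ge2 .
\end{equation}
Since $\tau=k^{2/\alpha_0}$, we have $\log\tau=o(k)$ as $\tau\to\infty$. So \eqref{upper} yields the first line of \eqref{limits}, and \eqref{lower} with $d<r<T/2$ yields the other two. Finally, under (B.I) or (B.II) the two estimates show that $I(\tau)\neq0$ for $\tau\ge2$ and
\[
-2r\le\liminf_{\tau\to\infty}\frac{\log|I(\tau)|}{k}\le\limsup_{\tau\to\infty}\frac{\log|I(\tau)|}{k}\le-2d .
\]
Letting $r$ decrease to $d$, we obtain \eqref{formula}. \qed

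\section{Proof of Lemma 3.2}

On $D\times U$ we have $|x-y|\ge d$. Hence $0\le v_k\le(4\pi d)^{-1}e^{-kd}\|\Psi\|_{L^1(U)}$ in $D$, which gives the upper bound.

Let $r>d$. The set $\{(x,y)\in D\times U:|x-y|<r\}$ is open and nonempty, so it contains a product $B\times B'$ of two open balls. All the integrands are nonnegative. Keeping only $x\in B$ and $y\in B'$, we get
\begin{equation}\label{twoballs}
J(k)\ge\Bigl(\int_B|h|\,dx\Bigr)\Bigl(\frac1{4\pi r}\int_{B'}\Psi\,dy\Bigr)^2e^{-2kr}.
\end{equation}
The two integrals are positive and do not depend on $k$. \qed

\section{Some additional remarks}

The proof of Theorem \ref{main} is complete, and does not rely on what follows.

\medskip
(1) \emph{A lower bound with the exact distance.} In the course of their proof, Ikehata and Kian obtain a lower bound in which only a power of $\tau$ is lost. Under their hypotheses, such a bound also follows from \eqref{twoballs} if the balls are allowed to shrink. Choose $x_0\in\partial D$ and $y_0\in\partial U$ with $|x_0-y_0|=d$. Both boundaries are $C^2$, so for large $k$ the sets $D$ and $U$ contain open balls of radius $2/k$ whose boundaries pass through $x_0$ and $y_0$, respectively. Let $B$ and $B'$ be the balls with the same centers and radius $1/k$. Then $|h|\ge ck^{-\gamma}$ a.e. in $B$, $\Psi\ge ck^{-m}$ in $B'$, and $|x-y|<d+6/k$ on $B\times B'$. Now \eqref{twoballs} with $r=d+6/k$ and the first inequality of \eqref{lower} give
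\[
\pm I(\tau)\ge c\,\tau^{3\alpha_0-2}k^{-\gamma-2m-9}e^{-2kd}
\]
for large $\tau$. We do not try to match the powers computed in \cite[Section 4]{IK}, which do not appear in the theorem.

\medskip
(2) \emph{Finite observation time.} As is usual in the time domain enclosure method, the Laplace integral may be truncated. Fix any $t_0>0$, and define $I_{t_0}(\tau)$ by \eqref{ind} with $\int_0^{t_0}e^{-\tau t}\partial_\nu u\,dt$ in place of $\widehat{\partial_\nu u}$. From $u\in\mathcal S$ and \eqref{growth} we get
\[
|I(\tau)-I_{t_0}(\tau)|\le C\tau^5e^{-(\tau-1)t_0},\qquad\tau\ge2 .
\]
Since $k=o(\tau)$, this is $o(e^{-kT})$ for every $T$. Hence \eqref{limits} and \eqref{formula} hold for $I_{t_0}$, however small $t_0$ is.

\medskip
(3) \emph{A local sign condition.} Suppose only that $\pm h>0$ a.e. in $D'=\{x\in D:\dist(x,K)<d+\delta\}$, for some $\delta>0$ and one choice of the sign. By \eqref{sandwich}, \eqref{kernel} and \eqref{elementary},
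\[
\pm I(\tau)\ge\tau^{3\alpha_0-2}\Bigl(\frac12\int_{D'}|h|\,v_k^2\,dx-\tau\int_{D\setminus D'}|h|\,v_k^2\,dx\Bigr),\qquad\tau\ge2 .
\]
For $d<r<d+\delta$ the ball $B$ of Section 4 lies in $D'$, so the first integral is at least $c_re^{-2kr}$. The second is $O(e^{-2k(d+\delta)})$. Thus $\pm I(\tau)\ge\frac14c_r\tau^{-2}e^{-2kr}$ for large $\tau$, and \eqref{limits} and \eqref{formula} remain true.

\begin{thebibliography}{99}

\bibitem{BHKS} T. Brander, B. Harrach, M. Kar and M. Salo, \emph{Monotonicity and enclosure methods for the $p$-Laplace equation}, SIAM J. Appl. Math. \textbf{78} (2018), 742--758; arXiv:1703.02814.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HJK1} J. Hong, B. Jin and Y. Kian, \emph{Identification of a spatially-dependent variable order in one-dimensional subdiffusion}, SIAM J. Math. Anal. \textbf{57} (2025).

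\bibitem{HJK2} J. Hong, B. Jin and Y. Kian, \emph{Unique determination of variable order in subdiffusion from a single measurement}, arXiv:2602.23037.

\bibitem{I98} M. Ikehata, \emph{Size estimation of inclusion}, J. Inverse Ill-Posed Probl. \textbf{6} (1998), 127--140.

\bibitem{I00} M. Ikehata, \emph{Reconstruction of the support function for inclusion from boundary measurements}, J. Inverse Ill-Posed Probl. \textbf{8} (2000), 367--378.

\bibitem{I15} M. Ikehata, \emph{On finding an obstacle embedded in the rough background medium via the enclosure method in the time domain}, Inverse Problems \textbf{31} (2015), 085011; arXiv:1504.06925.

\bibitem{IK} M. Ikehata and Y. Kian, \emph{The enclosure method for the detection of variable order in fractional diffusion equations}, arXiv:2202.02726.

\bibitem{KSS} H. Kang, J. K. Seo and D. Sheen, \emph{The inverse conductivity problem with one measurement: stability and estimation of size}, SIAM J. Math. Anal. \textbf{28} (1997), 1389--1405.

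\bibitem{KK} M. Kawashita and W. Kawashita, \emph{The shortest lengths and the enclosure method for time dependent problems}, arXiv:2310.11720.

\bibitem{KSY} Y. Kian, E. Soccorsi and M. Yamamoto, \emph{On time-fractional diffusion equations with space-dependent variable order}, Ann. Henri Poincar\'e \textbf{19} (2018), 3855--3881; arXiv:1701.04046.

\bibitem{W} D. V. Widder, \emph{The Laplace Transform}, Princeton University Press, Princeton, 1941.

\end{thebibliography}

\end{document}
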